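# Syzygies of the residue field and sharp bounds for the dominant index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a singular local ring with residue field $k$. We prove that $R$ is uniformly dominant, with dominant index at most $n-1$, if $\Omega^nk$ is decomposable, or if one of $k,\Omega k,\dots,\Omega^nk$ lies in the additive closure of $R$ and the others. The bound is sharp for every $n$. We characterize the rings that satisfy such a condition, and bound their dominant index by the radical of the homotopy Lie algebra. We also determine all uniformly dominant local rings of codepth at most three.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring that is not regular. Put $t=\operatorname{depth}R$ and $e=\operatorname{edim}R$. Let $\mathsf D=\mathrm D^b(\operatorname{mod}R)$, and let $\mathsf S=\mathsf D/\operatorname{perf}R$ be the singularity category.

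We write $\langle X\rangle$ for the closure of an object $X$ under shifts, finite sums and summands. We write $\langle X\rangle_{n+1}$ if $n$ cones are also allowed. The *dominant index* is
$$\operatorname{dx}R=\inf\{n\mid k\in\langle X\rangle_{n+1}\text{ for all }0\ne X\in\mathsf S\}.$$
The ring is *uniformly dominant* if $\operatorname{dx}R<\infty$. It is *dominant* if $k\in\operatorname{thick}X$ for all $0\neq X\in \mathsf S$.

### Known results

Put $s=1$ if $t=0$, and $s=2^e$ otherwise. Takahashi [T2, Theorem 1.2] proved
$$\Omega^{t+1}k\in\operatorname{add}\Omega^{t+2}k\ \Rightarrow\ \operatorname{dx}R\le s(2t+3)-1,$$
$$\Omega^{t}k\in\operatorname{add}\Omega^{t+2}k\ \Rightarrow\ \operatorname{dx}R\le s(2t+4)-1,$$
and deduced bounds for the Orlov spectrum of $\mathsf S$. The first hypothesis holds for quasi-fiber products and the second for Burch rings. The best later results known to me are the following.

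* Kobayashi and Takahashi refined these bounds [KT, Proposition 6.3]. For example, for complete Cohen–Macaulay rings with $k$ infinite, they obtain $\operatorname{dx}R\le\dim R+1$ for Burch rings and $\operatorname{dx}R\le\dim R$ for quasi-fiber products.
* Kobayashi and Mifune [KM] proved $\operatorname{dx}R\le e$ for Golod rings. This determines the uniformly dominant rings of codepth $e-t\le2$.
* Kimura [Ki] proved dominance for equicharacteristic Gorenstein rings with $k$ infinite that have multiplicity at most $\operatorname{codim}R+2$ and are not complete intersections.

### New results

For $n\ge1$ consider the following conditions.

* $(\mathrm A_n)$: for some $0\le m\le n$, the module $\Omega^mk$ lies in $\operatorname{add}\big(R\oplus\bigoplus_{0\le j\le n,\,j\ne m}\Omega^jk\big)$.
* $(\mathrm B_n)$: the module $\Omega^nk$ is decomposable.

Rings over which one syzygy of $k$ is a summand of another are studied in [CK].

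**Theorem A.** *If $R$ satisfies $(\mathrm A_n)$ or $(\mathrm B_n)$, then $\operatorname{dx}R\le n-1$. This is sharp for every $n$.*

Both of Takahashi's hypotheses are cases of $(\mathrm A_{t+2})$. Example 6.2 shows that $t+1$ is the best possible bound under either one. Golod rings satisfy $(\mathrm A_{e+1})$ by [CDEKPU]. So the known bounds for Burch and Golod rings are two special cases of Theorem A.

The next theorem identifies the class of rings concerned. It shows that the hypothesis cannot be weakened as long as $k$ is to be obtained from $X$ by tensoring with a perfect complex. Put $E=\operatorname{Ext}_R^*(k,k)$ and $\widehat E=\bigoplus_j\operatorname{Hom}_{\mathsf S}(k,k[j])$.

**Theorem B.** *The following are equivalent.*

1. *$R$ satisfies $(\mathrm A_n)$ for some $n$.*
2. *$R$ is a hypersurface, or the completion $\widehat R$ satisfies $(\mathrm B_n)$ for some $n$.*
3. *There is a perfect complex $P$ such that $k\in\langle X\otimes P\rangle$ for all $0\ne X\in\mathsf S$.*
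4. *For each $0\ne X\in\mathsf S$ there is a perfect complex $P$ such that $k\in\langle X\otimes P\rangle$.*
5. *The submodule $E$ is not a direct summand of the graded left $E$-module $\widehat E$.*

Let $\pi$ be the homotopy Lie algebra of $R$. Its *radical* is the graded ideal $\mathfrak r=\{z\in\pi\mid[z,\pi^i]=0\text{ for }i\gg0\}$.

Write $\widehat R=Q/I$ with $(Q,\mathfrak n)$ regular and $I\subseteq\mathfrak n^2$. Let $v$ be the least dimension of a subspace $V\subseteq\mathfrak n/\mathfrak n^2$ such that $\operatorname{Sym}^2V$ contains the image of $I$ in $\mathfrak n^2/\mathfrak n^3$.

**Theorem C.** *Suppose $R$ satisfies the conditions of Theorem B and is not a hypersurface. Then $\mathfrak r$ is finite-dimensional and concentrated in odd degrees, and*
$$\operatorname{dx}R\le\rho:=\sum_i i\cdot\dim_k\mathfrak r^i .$$
*In particular, $\operatorname{dx}R=0$ if $\pi$ has trivial center. Every Golod ring that is not a hypersurface satisfies $\operatorname{dx}R\le e-v$, and this is sharp for all $e\ge2$ and $0\le v\le e$.*

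For the ring defined by the $2$-minors of a generic $2\times u$ matrix with $u\ge3$, the bounds quoted from [KT] and [KM] are $u+1$ and $2u$. Theorem C gives $\operatorname{dx}R=0$.

An *embedded deformation* of $\widehat R$ is a presentation $\widehat R\cong R'/(z)$, where $R'$ is local and $z\in\mathfrak m_{R'}^2$ is a nonzerodivisor.

**Theorem D.** *Suppose $e-t\le3$ and $R$ is not a hypersurface. The following are equivalent: $R$ is uniformly dominant; $R$ is dominant; $\widehat R$ has no embedded deformation. When they hold, $\operatorname{dx}R\le e$ if $R$ is not Gorenstein, and $\operatorname{dx}R\le2e+1$ if $R$ is Gorenstein.*

Inserting these bounds into [T2, Theorem 1.2(2)] gives the following.

**Corollary E.** *Let $R$ be an excellent equicharacteristic isolated singularity. Let $J$ be an $\mathfrak m$-primary ideal annihilating $\mathsf S$, with $\nu$ minimal generators, and let $l$ be the Loewy length of $R/J$. Under $(\mathrm A_n)$ or $(\mathrm B_n)$, every nonzero object of $\mathsf S$ has generation time at most $n(\nu-t+1)l-1$. The factor $n$ may be replaced by $\rho+1$ for the rings of Theorem C, and by $2e+2$ for the dominant rings of Theorem D.*

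The main tool is a factorization result for stable cohomology, Proposition 2.3. It rests on an exact sequence of Avramov and Veliche [AV], and is in the spirit of Benson and Carlson's work on products in negative Tate cohomology [BC].

## 2. Factoring stable cohomology classes

Tensor products of complexes are derived and taken over $R$. Let $F$ be the minimal free resolution of $k$, and $F_{\le r}$ its subcomplex in degrees $0,\dots,r$. Note that $X\otimes F_{\le r}\in\langle X\rangle_{r+1}$.

### The Ext algebra

We use the following standard facts; see [Av1, §10].

* $E$ is a Hopf algebra, dual to the strictly graded-commutative algebra $T=\operatorname{Tor}^R(k,k)$.
* $E$ is the enveloping algebra of $\pi$, the elements of $\pi$ are primitive, and $\pi^1=E^1$.
* (PBW) For any ordered homogeneous basis of $\pi$, the ordered monomials in which odd elements occur at most once form a basis of $E$. The associated graded algebra for word length is $\operatorname{Sym}(\pi^{\rm even})\otimes\bigwedge(\pi^{\rm odd})$.

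Since $R$ is singular, we may fix $0\ne\chi\in\pi^2$. By PBW it is a nonzerodivisor on both sides.

For $X\in\mathsf D$ put $H(X)=\operatorname{Ext}_R^*(X,k)$. This is a graded left $E$-module, naturally dual to $\operatorname{Tor}^R(k,X)$. There is an $E$-linear isomorphism
$$H(X)\otimes_kH(Y)\cong H(X\otimes Y),\tag{2.1}$$
where $E$ acts on the left side through the coproduct $\Delta$. Indeed, let $\mu:k\otimes k\to k$ be the multiplication. Minimal resolutions show that $(\xi,\eta)\mapsto\mu\circ(\xi\otimes\eta)$ induces a bijection. It is $E$-linear because $\Delta(a)$ corresponds to $a\circ\mu$.

Perfect complexes have $H^i=0$ for $i\gg0$. Hence a morphism $g:Y\to Z$ in $\mathsf S$ induces an $E$-linear map
$$H^{\ge i}(Z)\to H(Y),\qquad\xi\mapsto\xi g\qquad(i\gg0).\tag{2.2}$$
In large degrees this construction is functorial and takes triangles to exact sequences.

**Lemma 2.1.** *If $0\ne a\in E^r$, then the identity of $k[r]$ factors in $\mathsf D$ through the morphism $a\otimes F_{\le r}$. Consequently, if $a$ factors through $X$ in $\mathsf S$, then $k\in\langle X\otimes F_{\le r}\rangle$.*

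*Proof.* The source $k\otimes F_{\le r}$ and the target $k[r]\otimes F_{\le r}$ are sums of shifts of $k$. The map on $r$th homology is $\operatorname{Tor}_r(a,k):T_r\to T_0$. It is nonzero, since its dual sends $1$ to $a$. Composing with a suitable inclusion and projection therefore gives the identity of $k[r]$. For the last claim, apply the endofunctor $-\otimes F_{\le r}$ of $\mathsf S$ to the factorization of $a$. ∎

Taking $X=0$ recovers Martsinkovsky's theorem that $E\to\widehat E$ is injective (see [AV]). We regard $E$ as a subring of $\widehat E$. By (2.2), each $s\in\widehat E$ satisfies $E^is\subseteq E$ for $i\gg0$.

Put $W=\operatorname{Ext}_R^*(k,R)$. The following is a form of the Avramov–Veliche sequence.

**Lemma 2.2.** *There are exact sequences, natural in $Y\in\mathsf D$,*
$$\operatorname{Ext}^j_R(k,Y)\to\operatorname{Hom}_{\mathsf S}(k,Y[j])\xrightarrow{\partial}\bigoplus_{p-q=j+1}W^p\otimes_k\operatorname{Tor}^R_q(k,Y)\to\operatorname{Ext}_R^{j+1}(k,Y).$$
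*If $s\in\widehat E^{\,m-n}$ is induced by a homomorphism $\Omega^mk\to\Omega^nk$, then $\partial s\in W\otimes T_{<n}$.*

*Proof.* Let $G$ be the minimal free resolution of $Y$. Apply $\operatorname{Ext}_R^*(k,-)$ to the triangles $G_{<i}\to G\to G_{\ge i}$ and take the colimit over $i$.

A morphism from a perfect complex to $G$ or to $G_{\ge i}$ becomes zero in $G_{\ge i'}$ for $i'\gg0$. By the calculus of fractions, $\varinjlim\operatorname{Ext}_R^j(k,G_{\ge i})=\operatorname{Hom}_{\mathsf S}(k,Y[j])$.

A minimal injective resolution of $R$ shows that $\operatorname{RHom}_R(k,R)\simeq W$, with zero differential. Thus $\operatorname{Ext}^*_R(k,G_{<i})=W\otimes_k\operatorname{Tor}^R_{<i}(k,Y)$. This gives the sequence. It is natural because chain maps preserve the truncations.

Finally, $s$ is represented by $k\to F_{\ge m}\simeq\Omega^mk[m]\to F_{\ge n}[m-n]$. So $\partial s$ comes from the stage $i=n$ of the colimit. ∎

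### Asymptotic matrix coefficients

Let $M$ be a graded left $E$-module with finite-dimensional components. Define the two-sided ideal
$$\mathfrak a(M)=\{a\in E\mid aM^i=0\text{ for }i\gg0\},$$
and put $C(M)=\mathfrak a(M)^\perp\subseteq T$.

For a homogeneous element $m\in M$ and a homogeneous functional $\lambda$ on $M$, let $c_{\lambda,m}\in T$ be the functional $a\mapsto\lambda(am)$. Since each $E^j$ is finite-dimensional,
$$C(M)=\bigcap_N\operatorname{span}\{c_{\lambda,m}\mid\deg m\ge N\}.\tag{2.3}$$
For tensor products of modules we have $c_{\lambda,m}c_{\lambda',m'}=\pm c_{\lambda\otimes\lambda',m\otimes m'}$.

Write $\mathfrak a(X)$ and $C(X)$ when $M=H(X)$. Since $\chi$ is a nonzerodivisor, $\mathfrak a(k)=0$ and $C(k)=T$. If $X\ne0$ in $\mathsf S$, then $H(X)$ is unbounded, so $1\in C(X)$. The coefficients of $H(F_{\le r})=E/E^{>r}$ span $T_{\le r}$. Hence (2.1) and (2.3) give
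$$C(X)\cdot T_{\le r}\subseteq C(X\otimes F_{\le r}).\tag{2.4}$$

Let $\operatorname{tr}(X)\subseteq\widehat E$ be the two-sided ideal spanned by the morphisms that factor through an object of $\langle X\rangle$. Then $k\in\langle X\rangle$ if and only if $1\in\operatorname{tr}(X)$.

**Proposition 2.3.** *Let $s\in\widehat E^j$ satisfy $\partial s\in W\otimes C(X)$. Then*
$$s=a+\sum_l\xi_lf_l$$
*with $a\in E^j$, $\xi_l\in H(X)$, and $f_l\in\operatorname{Hom}_{\mathsf S}(k,X[-j_l])$ for some $j_l>0$. In particular $s\in E^j+\operatorname{tr}(X)$, and $s\in\operatorname{tr}(X)$ if $j<0$.*

*Proof.* Write $\partial s$ as a finite sum of homogeneous terms $w\otimes c$ with $w\in W^p$ and $c\in C(X)$. By (2.3), each $c$ is a sum of coefficients $c_{\lambda,\xi}$ with $\xi\in H(X)$ and $\lambda\in\operatorname{Tor}_q^R(k,X)$, where all $q$ are as large as we wish.

Choose them so large that $p-q<0$ and $\operatorname{Ext}_R^{p-q}(k,X)=0$. By Lemma 2.2, $w\otimes\lambda=\partial f$ for some $f$ of negative degree. The map $\operatorname{Tor}(k,\xi)$ sends $\lambda$ to $\pm c_{\lambda,\xi}$. So naturality gives $\partial(\xi f)=\pm w\otimes c_{\lambda,\xi}$.

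Subtracting the corresponding elements $\pm\xi f$ from $s$ leaves an element of $\ker\partial=E^j$. ∎

## 3. The bound in Theorem A

**Lemma 3.1.** *If $M$ is a nonzero direct summand of $\Omega^nk$, then $k\in\langle M\rangle$ in $\mathsf S$.*

*Proof.* A surjection $M\to k$ gives a nonzero element of $\operatorname{Hom}_R(\Omega^nk,k)=E^n$ that factors through $M[n]$. By Lemma 2.1, $k\in\langle M\otimes F_{\le n}\rangle$.

By minimality, the connecting morphisms $\delta_i:F_i[i]\to F_{<i}[1]$ satisfy $k\otimes\delta_i=0$. Since $M[n]$ is a retract of $k$ in $\mathsf S$, also $M\otimes\delta_i=0$ in $\mathsf S$. Therefore $M\otimes F_{\le n}\cong\bigoplus_{i\le n}M\otimes F_i[i]$ in $\mathsf S$, and this object lies in $\langle M\rangle$. ∎

*Proof of the bound.* Let $0\ne X\in\mathsf S$ and put $Y=X\otimes F_{\le n-1}\in\langle X\rangle_n$. We prove that
$$k\in\langle X\otimes F_{\le n-1}\rangle.\tag{3.1}$$
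By (2.4), $T_{<n}\subseteq C(Y)$. By Lemma 2.2 and Proposition 2.3, the class of any homomorphism $\Omega^pk\to\Omega^qk$ with $q\le n$ lies in $E^{p-q}+\operatorname{tr}(Y)$.

Assume $(\mathrm A_n)$. Then $1=\sum_ls_l's_l$ in $\widehat E$, where $s_l$ and $s_l'$ are such classes, of opposite nonzero degrees. In each product one factor has negative degree, and so lies in $\operatorname{tr}(Y)$. Hence $1\in\operatorname{tr}(Y)$.

Assume $(\mathrm B_n)$, say $\Omega^nk=M\oplus M'$ with both summands nonzero. Let $\varepsilon\in\widehat E^0$ be the projection onto $M$. Modulo $\operatorname{tr}(Y)$, the idempotent $\varepsilon$ lies in the image of the field $E^0=k$. So $\varepsilon$ or $1-\varepsilon$ belongs to $\operatorname{tr}(Y)$. Thus $M$ or $M'$ lies in $\langle Y\rangle$, and Lemma 3.1 gives (3.1). ∎

Sharpness is proved in Section 6. The following lemma helps to verify the hypotheses.

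**Lemma 3.2.** *Let $K$ be the Koszul complex on $r$ elements of $\mathfrak m$ that are linearly independent modulo $\mathfrak m^2$. A direct sum decomposition of $\operatorname{cone}(K\to k)$ in $\mathsf D$ induces one of $\Omega^{r+1}k$. A nonperfect summand contributes a nonzero module, and a summand $k[j]$ with $j\le r+1$ contributes $\Omega^{r+1-j}k$.*

*Proof.* The complex $K$ is a degreewise split subcomplex of $F$ [Av1, §6.3]. So $F/K$ is the minimal free resolution of the cone, and it decomposes accordingly. Now truncate, using $(F/K)_{\ge r+1}=F_{\ge r+1}$. ∎

**Example 3.3.** Let $R=R_1\times_{R_0}R_2$, where $R_0$ is regular local of dimension $r$ and $R_i\to R_0$ are surjections of local rings with nonzero kernels $I_i$. Take $K$ on a lift of a regular system of parameters of $R_0$. The cone is $(I_1\oplus I_2)\otimes K[1]$.

Each $I_i$ is a nonzero ideal of $R$ with nonzero annihilator, so it has infinite projective dimension. Hence $(\mathrm B_{r+1})$ holds, and $\operatorname{dx}R\le r$ whatever $R_1$ and $R_2$ are.

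## 4. Proof of Theorem B

The implication (1)⇒(3) is (3.1), and (3)⇒(4) is trivial.

**(4)⇒(5).** Suppose $\widehat E=E\oplus N$ as graded left $E$-modules. For $s\in N$ and $i\gg0$ we have $E^is\subseteq E\cap N=0$. No nonzero element of $E$ has this property, so
$$N=\{s\in\widehat E\mid E^is=0\text{ for }i\gg0\}.$$
This is a right ideal, and by (2.2) also a left ideal. Thus $\widehat E/N\cong E$ as rings. In particular $\chi$ is not a unit in $\widehat E$, so $X=\operatorname{cone}(\chi)$ is nonzero in $\mathsf S$.

Let $P$ be any minimal perfect complex. Put $V=k\otimes P$ and $Y=X\otimes P$. There is a triangle
$$V\xrightarrow{\alpha}V[2]\to Y\xrightarrow{\delta}V[1],\qquad\alpha=\chi\otimes P.$$
As $V$ is a sum of shifts of $k$, the morphism $\alpha$ is a square matrix over $E$. By naturality with respect to the subcomplexes $P_{\le i}$, this matrix is triangular with diagonal entries $\pm\chi$. So it annihilates no nonzero row or column over $E$. In particular $H(\alpha)$ is injective, and hence $H(\delta)$ is surjective.

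Take morphisms $f:k\to Y[j]$ and $g:Y[j]\to k$ in $\mathsf S$; we suppress shifts. Since $\alpha\delta f=0$, reduction modulo $N$ shows that the column $\delta f$ has entries in $N$.

For $b\in E^i$ with $i\gg0$, the class $bg$ comes from $H(Y)$. So $bg=h\delta$ for a row $h$ over $E$. The degrees of the entries of $h$ tend to infinity with $i$. Therefore $bgf=h\delta f=0$ for $i\gg0$, that is, $gf\in N$.

Hence $1\notin\operatorname{tr}(Y)$ for every $P$, and (4) fails.

**(5)⇒(1).** Proposition 2.3 with $X=k$ gives $\widehat E=E+E\widehat E^{<0}$. By (5) this sum is not direct. So some $0\ne a\in E^r$ factors as $k\to Z\to k[r]$, where $Z$ is a finite sum of strictly negative shifts of $k$ and the second morphism comes from $\mathsf D$.

By Lemma 2.1, the identity of $k$ factors through $Z\otimes F_{\le r}[-r]$, again with the second morphism coming from $\mathsf D$. This object is also a sum of strictly negative shifts of $k$. Thus
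$$1=\sum_lb_ls_l\qquad\text{with homogeneous }b_l\in E,\ s_l\in\widehat E^{<0}.\tag{4.1}$$
So in $\mathsf S$ the object $k$ is a summand of a finite sum $\bigoplus_l\Omega^{j_l}k$ with all $j_l>0$. For modules one has $\operatorname{Hom}_{\mathsf S}(M,M')=\varinjlim\underline{\operatorname{Hom}}_R(\Omega^mM,\Omega^mM')$; see [KT, §3]. Hence $\Omega^mk\in\operatorname{add}(R\oplus\bigoplus_l\Omega^{m+j_l}k)$ for $m\gg0$.

**Equivalence with (2).** The colimit description in Lemma 2.2 shows that completion does not change $E\subseteq\widehat E$. So we may assume $R$ is complete.

A hypersurface satisfies $\Omega^tk\cong\Omega^{t+2}k$ [T2, Proposition 4.3]. Hence (2) implies (3), by (3.1).

Conversely, suppose (1) holds and all syzygies of $k$ are indecomposable. The Krull–Schmidt theorem gives $\Omega^mk\cong\Omega^jk$ for some $j\ne m$. Then $k$ has bounded Betti numbers, so $R$ is a hypersurface [Av1, §8.1]. ∎

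**Corollary 4.1.** *A Gorenstein ring satisfying the conditions of Theorem B is a hypersurface.*

*Proof.* We may assume $R$ is complete. Then $\mathsf S$ is the stable category of maximal Cohen–Macaulay modules, which is Krull–Schmidt.

By (4.1), each of the finitely many indecomposable summands of $\Omega^tk$ in $\mathsf S$ is a strictly negative shift of one of them. So some such summand $M$ is periodic. By Lemma 3.1, $k\in\langle M\rangle$. Hence $k$ has bounded Betti numbers. ∎

## 5. The bounds in Theorem C

By Corollary 4.1, $R$ is not a complete intersection. So $\pi$ is infinite-dimensional [Av1, §7.3].

Regard $\pi$ as an $E$-module through the adjoint action. Let $T'\subseteq T$ be the subalgebra generated by $C(\pi)$. Let $\mathfrak p$ be the space of primitive elements of $E$ that lie in $\mathfrak a(\pi)$. Primitive elements act by graded commutators. Hence $\mathfrak p\cap\pi=\mathfrak r$ and $[\pi,\mathfrak p]\subseteq\mathfrak p$.

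**Step 1: $T'\subseteq C(X)$ for every $0\ne X\in\mathsf S$.**

Choose $P$ with $k\in\langle X\otimes P\rangle$. By (2.1) and (2.2), for $i\gg0$ there is a nonzero homogeneous $E$-linear map $H^{\ge i}(X)\otimes_kH(P)\to E$.

A composition series of $H(P)$ filters the source by shifts of $H^{\ge i}(X)$. The first step on which the map is nonzero yields a nonzero homogeneous map $H^{\ge i}(X)\to E$. Its image is a left ideal $L\ne0$ with $C(L)\subseteq C(X)$. Multiplication by $\chi$ shows that $L$ is unbounded, so $1\in C(L)$. It therefore suffices to prove $C(\pi)C(L)\subseteq C(L)$.

Take homogeneous $a\in\mathfrak a(L)$ and $b\in L$, and let $N>\deg a+\deg b$. The multiplication map $\pi\otimes_kL\to L$ is $E$-linear, as one checks on the generators $\pi$ of $E$.

For $x\in\pi$ of large degree, the element $a\cdot(x\otimes b)$ lies in $\pi^{\ge N}\otimes E^{<N}$ and maps to $axb=0$. By PBW, multiplication is injective on $\pi^{\ge N}\otimes E^{<N}$. So $a\cdot(x\otimes b)=0$.

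Thus $a$ is orthogonal to all products $c_{\lambda,x}c_{\lambda',b}$ with $\deg x\gg0$. By (2.3), it is orthogonal to $C(\pi)c_{\lambda',b}$. As $a$, $b$ and $\lambda'$ were arbitrary, Step 1 follows.

**Step 2: $\mathfrak p=\mathfrak r$, and this space is finite-dimensional and odd.**

Use (4.1), and choose $n\ge1$ with $E^{\ge n}s_l\subseteq E$ for all $l$.

*Claim.* Let $U$ be a subalgebra generated by homogeneous elements of $\mathfrak p$. If $\pi$ has homogeneous elements of arbitrarily large degree outside $U^{>0}E$, then $U^{\ge n}s_l=0$ for all $l$.

To prove this, take a homogeneous $u\in U^{\ge n}$. Choose $x\in\pi^N\setminus U^{>0}E$ with $N>\deg u$, and with $N$ so large that $ux=\pm xu$. The elements $w=xs_l$ and $c=us_l$ lie in $E^{<N}$, and $uw=\pm xc$.

Apply $\Delta$ and take the components whose right tensor factor has degree $N$. For $xc$ this component is $\pm c\otimes x$. For $uw$ it lies in $E\otimes U^{>0}E$, because $\Delta U\subseteq U\otimes U$ and $\deg w<N$. Hence $c=0$, which proves the claim.

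Next, note that a graded subspace $V\subseteq E$ is zero if $[\pi,V]\subseteq V$ and $Vs_l=0$ for all $l$. Indeed, $VE\subseteq EV$, so (4.1) gives $V\subseteq\sum_lEVs_l=0$.

First apply the claim to the subalgebra generated by one homogeneous $z\in\mathfrak r^{\ge n}$. The right ideal $zE$ contains no nonzero element of $\pi$ of degree greater than $2\deg z$. To see this, use PBW with $z$ first in the ordering, followed by $z^2$ if $z$ is odd and $z^2\ne0$. So $\mathfrak r^{\ge n}s_l=0$ for all $l$, and therefore $\mathfrak r^{\ge n}=0$.

Now let $U$ be generated by all of $\mathfrak p$. Since $U^{>0}E\subseteq\mathfrak a(\pi)$, we have $U^{>0}E\cap\pi^{\ge n}\subseteq\mathfrak r^{\ge n}=0$. The claim applies, and we conclude in the same way that $U^{\ge n}=0$. So $\mathfrak p$ is finite-dimensional and consists of nilpotent elements.

The PBW basis identifies $E$, as a coalgebra, with $\operatorname{Sym}(\pi^{\rm even})\otimes\bigwedge(\pi^{\rm odd})$. So the primitives are spanned by $\pi$ and, in characteristic $p>0$, by the $p^j$th powers of the even basis elements. A nonzero even primitive thus has its leading form in $\operatorname{Sym}(\pi^{\rm even})$, and is not nilpotent. Hence $\mathfrak p\subseteq\pi^{\rm odd}$, which proves Step 2.

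**Step 3: the bound.**

The space of indecomposables of the algebra $T/T'_+T$ is $T_+/(T_+^2+C(\pi)_+)$. This space is dual to $\mathfrak p=\mathfrak r$. Odd elements of $T$ square to zero, so $T/T'_+T$ vanishes in degrees above $\rho$. By the graded Nakayama lemma, $T=T'\cdot T_{\le\rho}$.

Let $0\ne X\in\mathsf S$ and $Y=X\otimes F_{\le\rho}$. Step 1 and (2.4) give $C(Y)=T$. By Proposition 2.3, every $s_l$ lies in $\operatorname{tr}(Y)$. By (4.1), $k\in\langle Y\rangle\subseteq\langle X\rangle_{\rho+1}$. So $\operatorname{dx}R\le\rho$.

If $\mathfrak r\ne0$, its top component is central in $\pi$. So a trivial center forces $\rho=0$.

**Step 4: Golod rings.**

A Golod ring satisfies $(\mathrm A_{e+1})$, so the above applies. The enveloping algebra of $\pi^{\ge2}$ is a free associative algebra [Av2], hence has no nonzero nilpotents. Therefore $\mathfrak r\subseteq\pi^1$.

For $z\in\mathfrak r$ and $y\in\pi^1$, both $z^2$ and $[y,z]$ lie in the degree two component of $\mathfrak r$, which is zero. So $(y+z)^2=y^2$.

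Identify $\pi^1=(\mathfrak n/\mathfrak n^2)^*$ and $\pi^2=(I/\mathfrak nI)^*$. By Sjödin's formula ([Sj]; see [Av1, §10.2]), the value of $y^2$ on $f\in I$ is, up to a fixed sign, the value at $y$ of the quadratic part of $f$. Thus all these quadratic forms descend to $\pi^1/\mathfrak r$. This gives $v\le e-\dim\mathfrak r$, that is, $\rho\le e-v$. ∎

## 6. Lower bounds and sharpness

By the exactness in (2.2) and induction, $Z\in\langle X\rangle_r$ implies that the $r$th power of the ideal $\mathfrak a(X)$ lies in $\mathfrak a(Z)$. This is a form of the ghost lemma. Since $\mathfrak a(k)=0$,
$$k\in\langle X\rangle_r\ \Longrightarrow\ \text{every product of $r$ elements of $\mathfrak a(X)$ is zero.}\tag{6.1}$$

**Proposition 6.1.** *If $(R_0,\mathfrak m_0)\to R$ is a flat local homomorphism and $R_0$ is singular, then $\operatorname{dx}R\ge\operatorname{edim}(R/\mathfrak m_0R)$.*

*Proof.* The module $X=R/\mathfrak m_0R$ has an infinite minimal resolution with entries in $\mathfrak m_0R$. Up to sign, $y\in E^1=\operatorname{Hom}_R(\mathfrak m,k)$ acts on $H(X)$ by applying $y$ to these entries. So the elements $y$ that vanish on $\mathfrak m_0R$ lie in $\mathfrak a(X)$.

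They form a space of dimension $h=\operatorname{edim}(R/\mathfrak m_0R)$, and by PBW the product of a basis is nonzero. By (6.1), $k\notin\langle X\rangle_h$. ∎

**Example 6.2 (Theorem A is sharp).** For $t\ge0$ let $S=k[[x_1,\dots,x_{t+1}]]$ and
$$R=S\ltimes\big(S\oplus S/(x_1^2)\big).$$
This ring has depth $t$. For the Koszul complex $K$ on $x_1,\dots,x_{t+1}$,
$$\operatorname{cone}(K\to k)\simeq\big(S\oplus S/(x_1^2)\big)\otimes K[1]\simeq k[1]^{2}\oplus k[2].$$
By Lemma 3.2, $\Omega^{t+2}k\cong(\Omega^{t+1}k)^2\oplus\Omega^tk$. So $R$ satisfies $(\mathrm A_{t+2})$, $(\mathrm B_{t+2})$, and both of Takahashi's hypotheses.

The ring $R$ is flat over $k[[u]]\ltimes(k[[u]]\oplus k)$ via $u\mapsto x_1^2$, with closed fiber $S/(x_1^2)$. Hence $\operatorname{dx}R=t+1$. This proves sharpness for $n\ge2$. The case $n=1$ is clear, as $\operatorname{dx}R\ge0$.

**Example 6.3 (Theorem C is sharp).** For $e\ge2$ and $0\le v\le e$ let
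$$R=k[[x_1,\dots,x_e]]/(x_1,\dots,x_v,x_{v+1}^2,\dots,x_e^2)^2.$$
This ring is Golod, being defined by the square of a complete intersection ideal. Its quadratic forms involve exactly $v$ variables. It is flat over $k[[u_1,\dots,u_e]]/(u_1,\dots,u_e)^2$, with closed fiber of embedding dimension $e-v$. Hence $\operatorname{dx}R=e-v$.

## 7. Codepth three

The Gorenstein case of Theorem D lies outside Theorem B, by Corollary 4.1. For it we prove a uniform, differential graded analogue of Kimura's theorem on algebras with radical cube zero [Ki]. For a dg algebra $A$, let $\mathsf D^f(A)$ be the derived category of dg modules whose total homology has finite length.

**Proposition 7.1.** *Let $r\ge3$. Let $A$ be the graded-commutative $k$-algebra with basis $1,a_1,\dots,a_r,b_1,\dots,b_r,c$, where $a_i$, $b_i$, $c$ have homological degrees $1,2,3$. Suppose that $a_ib_i=b_ia_i=c$, and that all other products of basis elements of positive degree vanish. Give $A$ the zero differential. Then $k\in\langle Y\rangle_2$ for every nonzero $Y\in\mathsf D^f(A)/\operatorname{thick}A$.*

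*Proof. Koszul duality.* The algebra $A$ is Koszul for the word length grading. So its derived endomorphism algebra of $k$ is quasi-isomorphic to the quadratic dual
$$\Lambda=k\langle x_1,\dots,x_r,y_1,\dots,y_r\rangle\Big/\Big(\sum_i(x_iy_i-y_ix_i)\Big),\qquad\deg x_i=2,\quad\deg y_i=3,$$
with zero differential. The functor $\operatorname{RHom}_A(-,k)$ is a duality from $\mathsf D^f(A)=\operatorname{thick}k$ to $\operatorname{perf}\Lambda$. It sends $k$ to $\Lambda$ and $A$ to $k$. So we must show that $\Lambda\in\langle Z\rangle_2$ for every nonzero $Z$ in $\mathsf Q=\operatorname{perf}\Lambda/\operatorname{thick}k$.

*Passage to a quiver.* Let $\Gamma$ have vertices $0,\dots,4$, with $r$ arrows $i\to j$ whenever $j-i\in\{2,3\}$. This quiver is connected, acyclic and wild. The matrix algebra
$$\Pi=\bigoplus_{m\ge0}(\Lambda^{5m+j-i})_{0\le i,j\le4}$$
is the preprojective algebra of $\Gamma$. Indeed, it is generated by arrows $x_l:i\to i+2$ and $y_l:i+2\to i$ for $i\in\mathbb Z/5$, subject to $\sum_l[x_l,y_l]=0$. Exactly one arrow of each such pair has $m=0$, and these are the arrows of $\Gamma$.

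Graded $\Lambda$-modules are the same as graded $\Pi$-modules, and the twist $(5)$ corresponds to $(1)$. Let $\operatorname{qgr}$ denote finitely presented graded modules modulo finite-dimensional ones. By Minamoto's theorem ([Mi]; see also [MM, §4]), $\Pi$ is graded coherent and $\mathrm D^b(\operatorname{qgr}\Pi)\simeq\mathrm D^b(\operatorname{mod}k\Gamma)$. Here $\Pi$ corresponds to $k\Gamma$, and $(1)$ to the inverse Auslander–Reiten translation $\tau^{-1}$.

The algebra $\Lambda$ is thus graded coherent, and it has global dimension two. Totalizing complexes of graded $\Lambda$-modules gives an exact functor
$$\Theta:\mathrm D^b(\operatorname{mod}k\Gamma)\to\mathsf Q.$$
It takes $\tau M$ to a shift of $\Theta M$, and indecomposable projectives to shifts of $\Lambda$. Hence it takes every indecomposable preprojective or preinjective module to a shift of $\Lambda$.

*The functor $\Theta$ is essentially surjective.* Let $Z\in\operatorname{perf}\Lambda$. Its cohomology $L$ is finitely presented, by coherence. The resolution
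$$0\to\Lambda(-5)\to\Lambda(-2)^r\oplus\Lambda(-3)^r\to\Lambda\to k\to0$$
identifies $\operatorname{Tor}_2^\Lambda(k,-)$ with the socle, up to twist. So $L$ has finite-dimensional socle. For $i\gg0$, the module $L^{\ge i}$ has zero socle, and hence has projective dimension at most one.

Let $Z'\subseteq Z$ consist of $Z^{>i}$ together with a complement of the boundaries in $Z^i$. This is a dg submodule with cohomology $L^{\ge i}$, and $Z'\cong Z$ in $\mathsf Q$. Lifting a length one free resolution of $L^{\ge i}$ to $Z'$ shows that $Z'\simeq L^{\ge i}$. This object lies in the image of $\Theta$.

*One cone suffices.* Passing to a summand and shifting, we may assume $Z=\Theta M$ for an indecomposable $k\Gamma$-module $M$. If $M$ is not regular, we are done. So assume $M$ is regular.

We use the following standard facts on connected wild quivers; see [Ke]. They are insensitive to extension of the ground field. The functor $\tau^{-1}$ is right exact and is an autoequivalence of the category of regular modules. Images of maps between regular modules are regular. For regular $N\ne0$ we have $\dim\tau^jN\to\infty$ as $j\to\infty$, and, by the lemmas of Baer and Kerner,
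$$\operatorname{Hom}(\tau^{-j}M,N)\ne0,\qquad\operatorname{Ext}^1(\tau^{-j}M,N)=0\qquad(j\gg0).$$

Put $\mathcal M=\operatorname{add}\{\tau^jM\mid j\in\mathbb Z\}$. Suppose every morphism in $\mathcal M$ has regular cokernel. By right exactness of $\tau^{-1}$, these cokernels then commute with all powers of $\tau$.

Choose $f:M_1\to M_0$ in $\mathcal M$ whose cokernel $N$ is nonzero of least dimension. For $j\gg0$ there is a nonzero map $\tau^{-j}M\to N$. It lifts to $g:\tau^{-j}M\to M_0$, since $\operatorname{Ext}^1(\tau^{-j}M,\operatorname{im}f)=0$. By minimality, $(f,g)$ is surjective. Applying $\tau^j$ gives a surjection $M\to\tau^jN$, which is impossible for $j\gg0$.

So some morphism $f$ in $\mathcal M$ has a cokernel with a nonregular indecomposable summand. Since $k\Gamma$ is hereditary, the cokernel is a summand of $\operatorname{cone}f$. Applying $\Theta$ gives $\Lambda\in\langle\Theta M\rangle_2$. ∎

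*Proof of Theorem D.* Uniform dominance implies dominance.

Suppose $\widehat R=R'/(z)$ is an embedded deformation. We show that $R$ is not dominant. By [T1, Corollary 5.8] we may assume $R$ is complete. The ring $R'$ is singular, as $R$ is not a hypersurface.

For $X=k\otimes^{\mathbf L}_{R'}R\in\mathsf D$ we have $H(X)=\operatorname{Ext}^*_{R'}(k,k)$, with $E$ acting through restriction. In particular $X\ne0$ in $\mathsf S$. Since $\dim\pi^2(R)=\dim\pi^2(R')+1$, some nonzero element of $\pi^2(R)$ acts as zero. This element is not nilpotent, so $k\notin\operatorname{thick}X$ by (6.1).

Now suppose there is no embedded deformation. Then $R$ is not a complete intersection. If $e-t=2$, then $R$ is Golod [Av1, Proposition 5.3.4], so $\operatorname{dx}R\le e$.

Let $e-t=3$. Let $K$ be the Koszul complex on minimal generators of $\mathfrak m$. The minimal $Q$-free resolution $G$ of $\widehat R$ is a dg algebra, by Buchsbaum and Eisenbud. With $K^Q$ the Koszul complex of $Q$, there are quasi-isomorphisms of augmented dg algebras
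$$K\to K\otimes_R\widehat R\leftarrow K^Q\otimes_QG\to k\otimes_QG=:A,$$
and $A$ has zero differential. Thus $\mathsf D^f(A)\simeq\mathsf D^f(K)$. Restriction to $R$ gives an exact functor $\mathsf D^f(A)\to\mathsf D$ that takes $A\to k$ to $K\to k$.

We use the classification of Weyman and of Avramov, Kustin and Miller ([AKM]; see [Av3, §1]). There are bases $a_i,b_i,c_i$ of $A_1,A_2,A_3$ whose nonzero products, up to graded commutativity, are given by one row of the following table.

| Class | Nonzero products |
|---|---|
| $\mathbf T$ | $a_1a_2=b_3,\ a_2a_3=b_1,\ a_3a_1=b_2$ |
| $\mathbf B$ | $a_1a_2=b_3,\ a_1b_1=a_2b_2=c_1$ |
| $\mathbf G(r)$ | $a_ib_i=c_1\ (1\le i\le r)$ |
| $\mathbf H(p,q)$ | $a_{p+1}a_i=b_i\ (1\le i\le p),\quad a_{p+1}b_{p+j}=c_j\ (1\le j\le q)$ |

Moreover $A_3\ne0$ and $\dim A_1\ge3$, since $\operatorname{pd}_Q\widehat R=3$. The following case division is also used for Tor-vanishing in [AINS].

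Suppose some basis element, of degree $j$, does not occur in the relevant row. It then spans a direct summand of the $A$-module $A_+$. So $k[j+1]$ is a summand of $\operatorname{cone}(K\to k)$ in $\mathsf D$. Lemma 3.2 gives $(\mathrm A_{e+1})$, and hence $\operatorname{dx}R\le e$. This covers class $\mathbf T$, using $c_1$, and class $\mathbf B$, using $a_3$.

Suppose all basis elements occur and the class is $\mathbf H(p,q)$. Then $\dim A_1=p+1$ and $\dim A_3=q$. By [Av3, Corollary 3.3], these equalities force an embedded deformation, contrary to our assumption.

The remaining case is class $\mathbf G(r)$ with all basis elements occurring. Then $A$ is the algebra of Proposition 7.1. It has Poincaré duality, so $R$ is Gorenstein by the Avramov–Golod theorem.

For $0\ne X\in\mathsf S$, the object $K\otimes X\in\mathsf D^f(K)$ is not perfect over $R$, so it does not lie in $\operatorname{thick}K$. Apply Proposition 7.1 and restrict to $R$. This gives
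$$k\in\langle K\otimes X\rangle_2\subseteq\langle X\rangle_{2e+2},$$
so $\operatorname{dx}R\le2e+1$. ∎

**Example 7.2.** Let $R=k[x,y,z]/(x^4,y^4,z^4,x^2y^2z^2)$. It is obtained by flat base change from $k[a,b,c]/(a^2,b^2,c^2,abc)$, with closed fiber $k[x,y,z]/(x^2,y^2,z^2)$. Both rings are of class $\mathbf T$. The proof above and Proposition 6.1 give $\operatorname{dx}R=3=e$.

Being of class $\mathbf T$, this ring is neither Golod nor Gorenstein. Since $\operatorname{dx}R>t+1$, it satisfies neither of Takahashi's hypotheses. In particular it is neither Burch nor a quasi-fiber product.
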